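# Paths of even length in planar graphs: the second term and the extremal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n,P_k)$ be the maximum number of $k$-vertex paths in an $n$-vertex planar graph. Liu and Wu proved that $f(n,P_{2\ell+1})=4\ell(n/\ell)^{\ell+1}+O(n^\ell)$. For every $\ell\ge2$ we determine the coefficient of $n^\ell$. We also describe the structure of all extremal graphs for large $n$, and show that $f(n,P_{2\ell+1})$ is eventually a quasi-polynomial. For $P_5$, $P_7$ and $P_9$ we solve the problem exactly for large $n$.

## 1. Introduction

Copies of a path are unlabelled and not necessarily induced. Alon and Caro [1] determined $f(n,P_3)$, and Grzesik et al. [5] determined $f(n,P_4)$. Ghosh et al. [4] proved $f(n,P_5)=n^3+O(n^2)$ and conjectured that
$$f(n,P_{2\ell+1})=4\ell(n/\ell)^{\ell+1}+O(n^\ell)\qquad(\ell\ge2).\tag{1}$$
Cox and Martin [3] found the leading term for $\ell=3$. Cohen Antonir and Shapira [2] found it up to an absolute constant factor for all $\ell$. Liu and Wu [7] recently proved (1). To our knowledge, (1) is the best previous result, and neither a second term nor an exact value was known for any path with at least five vertices.

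**Theorem 1.** *For every fixed $\ell\ge3$,*
$$f(n,P_{2\ell+1})=4\ell\left(\frac n\ell\right)^{\ell+1}+c_\ell\left(\frac n\ell\right)^{\ell}+O(n^{\ell-1}),$$
*where, with $a_+=\max(a,0)$,*
$$c_\ell=16\ell^3+28\ell^2-49\ell-128+8(\ell-8)_+\left(\lfloor \ell/2\rfloor-2\right).$$

The last summand reflects a change in the extremal structure at $\ell=8$. That structure refines the blown-up cycle of [4], as follows.

For $\ell\ge3$, a **frame** is a simple plane triangulation with a Hamilton cycle $C=u_1\dots u_\ell$, together with a set of marked faces. Every face incident with an edge of $C$ must be marked. Faces with no edge on $C$ are called **interior**. A frame is **optimal** in the following cases:

- $\ell\le7$, and all faces are marked;
- $\ell=8$;
- $\ell\ge9$, no interior face is marked, and each side of $C$ has $\lfloor\ell/2\rfloor-2$ interior faces.

A **necklace** on a frame is built in two steps. First, put a new vertex, the **centre**, in each marked face and join it to the three corners. Then, for each edge $u_iu_{i+1}$ of $C$ and each of its two faces, attach a pendant path of new vertices to the centre of that face, and join these new vertices to $u_i$ and $u_{i+1}$.

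These pendant paths are the **legs**. The length of a leg is its number of new vertices, possibly zero. Write $x_i$ for the total length of the two legs at $u_iu_{i+1}$. Every necklace is a planar triangulation.

**Theorem 2.** *Fix $\ell\ge3$ and let $n$ be sufficiently large. Every $n$-vertex planar graph with $f(n,P_{2\ell+1})$ copies of $P_{2\ell+1}$ is a necklace on an optimal frame, with $x_i=n/\ell+O(1)$ for all $i$ and all legs of length at least $2\ell-2$. On each residue class modulo $\ell$, the function $f(n,P_{2\ell+1})$ is eventually a polynomial in $n$.*

For $\ell=3,4$ the frame is unique: it is $K_3$ or $K_4$ with all faces marked.

**Theorem 3.** *Let $n$ be sufficiently large.*

*(a) We have $f(n,P_5)=n^3+11n^2-119n+230$. The only extremal graph is the join $K_2\vee P_{n-2}$.*

*(b) The extremal graphs for $P_7$ are exactly the $n$-vertex necklaces on $K_3$ in which all legs have length at least $5$ and the $x_i$ differ by at most one.*

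*(c) The extremal graphs for $P_9$ are exactly the $n$-vertex necklaces on $K_4$ in which all legs have length at least $7$, the $x_i$ differ by at most one, and $x_1=x_3$ if $n\equiv2\pmod4$.*

For $\ell\ge5$, Theorem 2 leaves a choice among boundedly many frames and vectors $x$, which we do not resolve. This choice affects only terms of order $n^{\ell-1}$ and below.

The proofs use the stability method of Simonovits [8], starting from the reduction of Liu and Wu.

**Notation.** Fix $\ell\ge2$ and put $t=n/\ell$. A *copy* means a copy of $P_{2\ell+1}$, and $p(G)$ is the number of copies in $G$. Indices of $u_i$ and $x_i$ are taken modulo $\ell$. Implied constants depend only on $\ell$ unless stated otherwise.

## 2. Stability

Besides the lower bound in (1), we use three known results.

**(A)** [6] A planar graph on $N$ vertices has $O_k(N^{\lceil k/2\rceil})$ paths on $k$ vertices.

**(B)** [2, Lemma 2.5; 7, Lemma 2.1] Let $w$ be a nonnegative edge weighting of total weight $W>0$. Let $R_k(w,r)$ be the sum, over all $k$-edge paths starting at $r$, of the product of their edge weights. Then $R_k(w,r)\le(W/k)^k$.

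Equality in (B) forces the weighted degree $d$ of $r$ to be $W/k$. This is clear for $k=1$. For $k\ge2$ it follows from AM–GM and
$$R_k(w,r)=\sum_v w_{rv}R_{k-1}(w-r,v)\le d\left(\frac{W-d}{k-1}\right)^{k-1}.\tag{2}$$

**(C)** [7, proof of Theorem 1.4] For every $n$-vertex planar graph $G$ there are nonnegative weights $w_{uv}$ on pairs and $q_u$ on vertices, of total sum at most $n$, such that $w_{uv}\le|N(u)\cap N(v)|$ and
$$2p(G)\le\sum_{v_1,\dots,v_\ell\text{ distinct}}s_{v_1}s_{v_\ell}\prod_{i=1}^{\ell-1}w_{v_iv_{i+1}}+O(n^\ell),\qquad s_u=q_u+\sum_v w_{uv}.$$
In [7], each vertex selects at most two of its neighbours. The weights $w_{uv}$ and $q_u$ count the vertices selecting $\{u,v\}$ and $\{u\}$, respectively.

We analyse near-equality in a variant of the weighted argument of [7].

**Lemma 4.** *Consider a sequence of planar graphs with $n\to\infty$ and $p(G)\ge(4\ell-o(1))t^{\ell+1}$. Along a subsequence there are distinct vertices $u_1,\dots,u_\ell$ with the following property. If $\ell\ge3$, each pair $u_i,u_{i+1}$ has at least $t-o(n)$ common neighbours. If $\ell=2$, the pair $u_1,u_2$ has $n-o(n)$ common neighbours.*

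*Proof.* Divide the weights in (C) by $t$, and increase one $q_u$ so that their total is exactly $\ell$. Put
$$\varphi(s)=\left(\frac{\ell-s}{\ell-2}\right)^{\ell-2},$$
with $\varphi=1$ when $\ell=2$. The pairs avoiding $u$ have total weight at most $\ell-s_u$, so $R_{\ell-1}(w,u)\le s_u\varphi(s_u)$. By AM–GM, $s^2\varphi(s)\le4$ on $[0,\ell]$, with equality only at $s=2$.

Using $2ss'\le s^2+s'^2$ and reversal of paths in (C), we get
$$8\ell-o(1)\le\sum_u s_u^2R_{\ell-1}(w,u)\le\sum_u s_u^3\varphi(s_u)\le4\sum_u s_u=8\ell-4\sum_u q_u.$$
Thus $\sum q_u=o(1)$, $\sum s_u=2\ell-o(1)$, and $\sum s_u(4-s_u^2\varphi(s_u))=o(1)$. Hence there is a set $U$ of exactly $\ell$ vertices with $s_u\to2$, while $\sum_{u\notin U}s_u=o(1)$. The same chain gives $R_{\ell-1}(w,u)\to2$ for $u\in U$.

Pairs not contained in $U$ have total weight $o(1)$, so paths using such a pair contribute $o(1)$ to $R_{\ell-1}(w,u)$. Pass to a subsequence on which the weights inside $U$ converge. The limit $w^*$ has total weight $\ell$, all degrees equal to $2$, and $R_{\ell-1}(w^*,u)=2$ for every $u$. This settles $\ell=2$.

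Let $\ell\ge3$. Equality in (2) gives $R_{\ell-2}(w^*-u,v)=1$ whenever $w^*_{uv}>0$. By the equality condition for (B), $v$ has degree $1$ in $w^*-u$, so $w^*_{uv}=1$. Therefore $w^*$ is the indicator of a 2-regular graph. This graph has a Hamilton path, so it is an $\ell$-cycle. The codegree bound in (C) completes the proof. ∎

From now on, extremal graphs are taken along a subsequence given by Lemma 4. This loses nothing, since any infinite sequence of counterexamples to our assertions has such a subsequence.

## 3. Removing exceptional vertices

Let $G$ be planar, with distinguished vertices $U=\{u_1,\dots,u_\ell\}$, called **hubs**. Put $H=G-U$ and $S(v)=N(v)\cap U$. Partition $V(H)$ into

- the **classes** $X_i=\{v:S(v)=\{u_i,u_{i+1}\}\}$, of sizes $x_i$ (for $\ell=2$ there is just one class);
- the set $Y=\{v:|S(v)|\ge3\}$;
- the set $B$ of remaining vertices.

Since $G$ contains no $K_{3,3}$, we have $|Y|\le2\binom\ell3$, and each vertex of $H$ has at most two neighbours in each class. In particular,
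$$\text{every vertex of }H\text{ has }O(1)\text{ neighbours in }H-B.\tag{3}$$
For an extremal graph, Lemma 4 gives $|B|=o(n)$ and, if $\ell\ge3$, $x_i=t+o(n)$.

Deleting the hubs from a copy leaves paths of $H$, its **segments**. A copy with $j\ge1$ hubs has two **end slots**, and $j-1$ **inner slots** between successive hubs. Each slot is empty or holds one segment. Thus there are at most $\ell+1$ segments. If there are $\ell+1$, the copy is **alternating**: it uses every hub, and every segment is a single vertex.

For $\ell\ge3$, let $C$ be the cycle $u_1\dots u_\ell$, whether or not its edges belong to $G$. For a pair $e$ of hubs, the number of Hamilton paths of $C+e$ containing $e$ is
$$h(e)=\begin{cases}\ell-1,&e\in E(C),\\2,&e\notin E(C).\end{cases}$$
For $S\subseteq U$, let $e_C(S)$ count the edges of $C$ inside $S$, and put
$$\omega(S)=|S|+\sum_{e\in\binom S2}h(e)=|S|^2+(\ell-3)e_C(S).$$

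Fix a non-hub $v$. The number of alternating copies containing $v$ whose other non-hubs all lie in the classes is
$$4\,\omega(S(v))\,t^\ell+O\left(\left(1+\max_i|x_i-t|\right)n^{\ell-1}\right).\tag{4}$$
Indeed, up to this error, $v$ is an end attached to a given hub in $2\cdot t^{\ell-1}\cdot2t$ such copies. It lies between a given pair $e$ of hubs in $h(e)t^{\ell-2}(2t)^2$ of them.

For $\ell=2$ and a class of size $n-o(n)$, the corresponding count is at most $n^2$ if $|S(v)|\le1$, and is $(3-o(1))n^2$ if $S(v)=U$.

**Lemma 5.** *If $G$ is extremal and $n$ is large, then $B=\varnothing$.*

*Proof.* Suppose $b=|B|\ge1$. By (3), only $O(b)$ vertices lie within distance $2\ell$ of $B$ in $H$. So by (A), a $k$-vertex segment meeting $B$ can be chosen in $O(b^{\lceil k/2\rceil})$ ways. By (3), a segment avoiding $B$ can be chosen in $O(n)$ ways.

For a copy meeting $B$, let $\alpha\ge1$ be the sum of $\lceil k/2\rceil$ over the orders $k$ of its segments meeting $B$. Let $\beta$ be the number of its other segments. The copy has an independent set of size $\alpha+\beta$, so $\alpha+\beta\le\ell+1$.

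There are $O(b^\alpha n^\beta)$ copies with given $\alpha,\beta$. Since $b=o(n)$, this is $o(bn^\ell)$ unless $(\alpha,\beta)=(1,\ell)$. In that case the copy is alternating and has exactly one vertex in $B$. Only $O(bn^{\ell-1})$ of these copies meet $Y$.

For $v\in B$, either $|S(v)|\le1$, or $\ell\ge4$ and $S(v)$ is a nonconsecutive pair. So $\omega(S(v))\le\ell$ when $\ell\ge3$. By (4) and its analogue for $\ell=2$, deleting $B$ destroys at most $(4\ell+o(1))bt^\ell$ copies.

In $G-B$, choose $v\in X_1$ and delete its $O(1)$ edges to non-hubs. A copy using one of these edges has at most $\ell$ segments, one of which contains $v$. So this destroys only $O(n^{\ell-1})$ copies.

Now $v$ has degree two, and we can add $b$ twins of $v$ while preserving planarity. By the same count (4), this creates at least $(4(\ell+1)-o(1))bt^\ell$ copies. The new graph has $n$ vertices and more copies than $G$, a contradiction. ∎

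Call a planar graph with hubs **clean** if $B=\varnothing$ and every class is nonempty. In a clean graph $H$ has bounded degree, which gives the following.

**Counting principle.** Given a set $Z$ of $O(1)$ vertices in a clean graph, there are $O(n^c)$ copies with at most $c$ segments avoiding $Z$.

### Proof of Theorem 3(a)

Let $G$ be extremal and put $m=n-2$. By Lemma 5, both hubs are adjacent to all $m$ vertices of $H$, and $H$ has maximum degree at most two. In $K_2\vee P_m$ the copies are counted as follows.

| Hubs used | Segment orders | Copies |
|---|---|---|
| 2 | 1, 1, 1 | $m(m-1)(m-2)$ |
| 2 | 2, 1 | $12(m-1)(m-2)$ |
| 2 | 3 | $6(m-2)$ |
| 1 | 3, 1 | $4(m-2)(m-3)$ |
| 1 | 2, 2 | $4(m-2)(m-3)$ |
| 1 | 4 | $4(m-3)$ |
| 0 | 5 | $m-4$ |

The total is $m^3+17m^2-63m+44=n^3+11n^2-119n+230$.

Suppose $u_1u_2\notin E(G)$, and count the same types in $G$. The first row is unchanged. The second is at most $8m^2$, because the inner slot cannot be empty. The fourth and fifth are at most $4m^2$ each, and the others are $O(m)$. Thus $p(G)\le m^3+13m^2+O(m)$, contradicting extremality.

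Hence $u_1u_2\in E(G)$. A cycle in $H$ would now give a $K_5$ minor, so $G\subseteq K_2\vee P_m$. Every edge of $K_2\vee P_m$ lies in a copy, so $G=K_2\vee P_m$. ∎

## 4. Counting to second order

From now on $\ell\ge3$. For a clean graph, let $\bar x=t-1-|Y|/\ell$ be the mean class size, and put $\delta_i=x_i-\bar x$. Define
$$F(x)=\sum_i(x_{i-1}+x_i)(x_i+x_{i+1})\prod_{j\ne i}x_j,$$
$$Q(\delta)=(2\ell-1)\sum_i\delta_i^2+2\sum_i\delta_i\delta_{i+1}-\sum_i\delta_i\delta_{i+2},$$
$$\sigma(G)=2\ell\sum_{e\in E(G[U])}h(e)+\sum_{y\in Y}\bigl(\omega(S(y))-\ell-1\bigr).$$
By Cauchy–Schwarz, $Q(\delta)\ge(2\ell-4)\|\delta\|^2\ge2\|\delta\|^2$.

**Lemma 6.** *Every clean graph satisfies $p(G)=F(x)+O(n^\ell)$ and*
$$\begin{aligned}p(G)\le{}&4\ell t^{\ell+1}+\bigl(8\ell^3+4\ell^2-9\ell+4\sigma(G)\bigr)t^\ell-\bar x^{\ell-1}Q(\delta)\\&+O\left((1+\|\delta\|)n^{\ell-1}+\|\delta\|^3n^{\ell-2}\right).\end{aligned}\tag{5}$$
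*For necklaces, (5) holds with equality.*

*Proof.* We count up to an error of $O((1+\|\delta\|)n^{\ell-1})$. In terms of degree $\ell$ we may therefore replace each $x_i$ by $t$. Copies with fewer than $\ell$ segments are negligible.

*Copies with $\ell+1$ segments.* If such a copy avoids $Y$, its hubs follow $C$ with one edge $u_iu_{i+1}$ omitted. The number of these copies is exactly
$$\sum_i\bigl[(x_{i-1}+x_i-1)(x_i+x_{i+1}-1)-x_i\bigr]\prod_{j\ne i}x_j,$$
which is $F(x)-5\ell t^\ell$ up to the allowed error. By (4), copies with one vertex of $Y$ contribute $4t^\ell\sum_y\omega(S(y))$. Those with more are negligible.

*Copies with $\ell$ segments.* Two distinct classes cannot be joined by three disjoint edges, since contracting these edges would give a $K_{3,3}$. As $H$ has bounded degree, only $O(1)$ edges join distinct classes. By the counting principle, we may discard copies meeting an end of such an edge or meeting $Y$. So we need only count copies in which each segment lies in a single class.

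The graph $H[X_i]$ has maximum degree at most two. Thus it has at most $2x_i$ directed paths on two vertices, and at most $2x_i$ on three. In a necklace both numbers are $2x_i-O(1)$.

Consequently, an inner slot can be filled only if its hubs are consecutive on $C$. It then has $t$ choices for a single vertex, and at most $2t$ choices for a segment of order two, or of order three. An end slot has twice as many choices. Choices in which two segments overlap are negligible. There are three cases.

1. All hubs are used, and the empty slot is an inner slot, corresponding to an edge $e$ of $G[U]$. There are $h(e)$ hub orders up to reversal. One of the $\ell$ segments has order two. The contribution is at most $h(e)\cdot2\ell\cdot4t^\ell$.

2. All hubs are used, and an end slot is empty. Read from that end, there are $2\ell$ hub orders. Again one segment has order two. The contribution is at most $2\ell\cdot2\ell\cdot2t^\ell=8\ell^2t^\ell$.

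3. Exactly $\ell-1$ hubs are used, and no slot is empty. There are $\ell$ hub orders up to reversal. Either one segment has order three, or two have order two. The contribution is at most $\ell\left(2\ell+4\binom\ell2\right)4t^\ell=8\ell^3t^\ell$.

Necklaces attain all three bounds. Up to the allowed error, we have shown
$$p(G)\le F(x)+\Bigl(8\ell^3+8\ell^2-5\ell+8\ell\sum_{e\in E(G[U])}h(e)+4\sum_y\omega(S(y))\Bigr)t^\ell.$$

Finally, write
$$F(x)=\Bigl(\prod_jx_j\Bigr)\Bigl(3\sum_ix_i+\sum_i\frac{x_{i-1}x_{i+1}}{x_i}\Bigr).$$
At $x_i=1+\eta_i$ with $\sum\eta_i=0$, the two factors are, to second order,
$$1-\tfrac12\|\eta\|^2\qquad\text{and}\qquad4\ell+\sum_i(\eta_i^2-2\eta_i\eta_{i+1}+\eta_i\eta_{i+2}).$$
Since $F$ is a homogeneous polynomial, it follows that
$$F(x)=4\ell\bar x^{\ell+1}-\bar x^{\ell-1}Q(\delta)+O(\|\delta\|^3n^{\ell-2}).\tag{6}$$
Substituting $4\ell\bar x^{\ell+1}=4\ell t^{\ell+1}-4(\ell+1)(\ell+|Y|)t^\ell+O(n^{\ell-1})$ gives (5). ∎

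## 5. The best frame, and the proof of Theorem 1

Put
$$\sigma^*=2\ell^3+6\ell^2-10\ell-32+2(\ell-8)_+(\lfloor\ell/2\rfloor-2),$$
so that $c_\ell=8\ell^3+4\ell^2-9\ell+4\sigma^*$.

**Lemma 7.** *Every clean graph satisfies $\sigma(G)\le\sigma^*$. Equality holds exactly when $G[U]$, together with $Y$ and the edges between $Y$ and $U$, forms an optimal frame on $C$ with its centres. Optimal frames exist for every $\ell\ge3$.*

*Proof.* The edges of $C$ contribute at most $2\ell^2(\ell-1)$ to $\sigma$, with equality exactly when they all belong to $G$. Call the other edges of $G[U]$ *chords*. Each chord contributes $4\ell$.

In a plane drawing of $G$, represent each edge $u_iu_{i+1}$ of $C$ by a two-edge path through $X_i$. Each chord and each vertex of $Y$ then lies on one side of $C$. We bound the contribution of one side.

Model this side by a convex $\ell$-gon. Represent a chord by a diagonal, and a vertex $y\in Y$ by the convex hull of $S(y)$. In the original drawing, the edges from $y$ to $U$ cut the side into regions, each meeting $C$ in an arc between successive members of $S(y)$. Any chord or other vertex of $Y$ on this side lies in one such region. Hence its representative avoids the interior of the hull of $S(y)$. Also, no two chords on this side cross.

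We can therefore triangulate the $\ell$-gon so that every chord is one of the $\ell-3$ diagonals used and every hull is a union of triangles. Different hulls use different triangles.

For a triangle $\Delta$, put $g(\Delta)=8-\ell+(\ell-3)e_C(\Delta)$. If $|S(y)|=k$, the hull of $S(y)$ contains $k-2$ triangles. It also contains $k-3$ internal diagonals, none of which is a chord on this side. Expanding gives
$$\omega(S(y))-\ell-1=\sum_{\Delta\subseteq\operatorname{conv}S(y)}g(\Delta)+(k-3)(k+\ell-5).$$
Since $k+\ell-5<4\ell$, this side contributes at most
$$4\ell(\ell-3)+\sum_{\Delta\text{ covered by a hull}}g(\Delta).\tag{7}$$
Equality holds exactly when every hull is a triangle and all $\ell-3$ diagonals are chords on this side.

The sum of $g$ over all triangles is $(\ell-2)(8-\ell)+\ell(\ell-3)=7\ell-16$. A triangle with an edge on $C$ has $g\ge5$, whereas an interior triangle has $g=8-\ell$.

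For $\ell\ge4$, let $n_j$ count the triangles with $j$ edges on $C$. From $n_0+n_1+n_2=\ell-2$ and $n_1+2n_2=\ell$ we get $n_0=n_2-2\le\lfloor\ell/2\rfloor-2$. Thus for every $\ell\ge3$ the sum in (7) is at most
$$7\ell-16+(\ell-8)_+(\lfloor\ell/2\rfloor-2).$$
If covered triangles are regarded as marked, the conditions for equality are precisely those defining an optimal frame. Adding the two sides and the edges of $C$ gives $\sigma^*$.

For existence when $\ell\le8$, take any Hamiltonian triangulation, such as $K_2\vee P_{\ell-2}$, and mark every face. For $\ell\ge9$, let $A$ consist of the hubs with odd index in $\{1,\dots,\ell\}$. Let $A'$ consist of those with even index, together with $u_1$ if $\ell$ is odd. Draw and triangulate the polygon on $A$ inside $C$, and the polygon on $A'$ outside $C$. No chord is repeated, because $|A\cap A'|\le1$. Each side has $n_2=\lfloor\ell/2\rfloor$, so marking the non-interior faces gives an optimal frame. ∎

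**Proof of Theorem 1.** Take an $n$-vertex necklace on an optimal frame with the $x_i$ as equal as possible. By Lemmas 6 and 7, it has $4\ell t^{\ell+1}+c_\ell t^\ell+O(n^{\ell-1})$ copies.

Now let $G$ be extremal. It is clean and has $\|\delta\|=o(n)$. Compare (5) with this lower bound. Using $Q(\delta)\ge2\|\delta\|^2$ to absorb the cubic error, we obtain
$$4(\sigma^*-\sigma(G))t^\ell+\|\delta\|^2t^{\ell-1}=O\bigl((1+\|\delta\|)n^{\ell-1}\bigr).$$
Both terms on the left are nonnegative, and $\sigma^*-\sigma(G)$ is an integer. Hence, for large $n$,
$$\|\delta\|=O(1)\qquad\text{and}\qquad\sigma(G)=\sigma^*.\tag{8}$$
Substituting (8) into (5) gives the upper bound. ∎

## 6. The extremal graphs

**Lemma 8.** *For large $n$, every extremal graph is a necklace on an optimal frame, with $x_i=t+O(1)$.*

*Proof.* By (8) and Lemma 7, $x_i=t+O(1)$, and $G[U]$ is an optimal frame whose set of centres is $Y$.

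Any edge that can be added to $G$ while preserving planarity has a non-hub end, since $G[U]$ is maximal planar. Such an edge would create a new copy: start at that end, traverse the edge, move to a hub if necessary, and continue around $C$, alternating between hubs and class vertices. Therefore $G$ is a triangulation.

The frame with its centres is itself a triangulation, so its embedding is unique. Its only faces containing both $u_i$ and $u_{i+1}$ are two triangles $u_iu_{i+1}y$ with $y\in Y$. These contain all of $X_i$ and no vertex of another class.

Inside such a face, the paths $u_ivu_{i+1}$ with $v\in X_i$ cut out one triangle and a sequence of quadrilaterals. The edge $u_iu_{i+1}$ is already present, so each quadrilateral contains its other diagonal. These diagonals form a leg attached to $y$. ∎

It remains to see how each $x_i$ should be split between its two legs.

**Lemma 9.** *Fix $K$, and let $n$ be large in terms of $\ell$ and $K$. Let $G$ be a necklace with $|x_j-t|\le K$ for all $j$. Suppose the legs at $u_iu_{i+1}$ have lengths $a\ge b$. Obtain $G'$ by changing these lengths to $a-1$ and $b+1$.*

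*(i) If $b\le2\ell-3$, then $p(G')>p(G)$.*

*(ii) If $b=2\ell-2$, then $p(G')\ge p(G)$. The inequality is strict if the centre of the short leg has another nonempty leg.*

*(iii) If $b\ge2\ell-1$, then $p(G')=p(G)$.*

*Proof.* Starting at their free ends, label the long leg $z,z_1,z_2,\dots$ and the short leg $v_1,\dots,v_b$. Let $v_{b+1}=y$ be the centre of the short leg, and let $u^*$ be its hub neighbour other than $u_i,u_{i+1}$. Then $G'=G-zz_1+zv_1$. We compare the copies through $zz_1$ in $G$ with those through $zv_1$ in $G'$.

Call $r\in\{1,\dots,\min(b,2\ell)\}$ a *cut* of such a copy if the copy uses neither $z_rz_{r+1}$ nor $v_rv_{r+1}$. Interchange $z_j$ and $v_j$ for all $j$ up to and including the least cut. This is a bijection between the copies with a cut in the two families. If $b\ge2\ell$, every such copy has a cut, so $p(G')=p(G)$.

Assume $b\le2\ell-1$, and put
$$k=b+2,\qquad d=\left\lfloor\frac{2\ell+1-k}2\right\rfloor\le\ell-1,$$
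$$L=zz_1\dots z_{b+1},\qquad L'=zv_1\dots v_by.$$
Both $L$ and $L'$ have $k$ vertices. All errors $O(n^{d-1})$ below come from the counting principle and are zero when $d=0$.

A copy without a cut contains its distinguished edge at $z$ and one edge for each $r\le b$. Suppose these $k-1$ edges lie in $q$ segments, and there are $c$ other segments. Counting vertices, including separating hubs, gives
$$(k-1+q)+c+(q+c-1)\le2\ell+1.$$
So $c\le d+1-q$, and copies with $q\ge2$ contribute $O(n^{d-1})$. The two legs lie in different components of $H$. Hence a copy with $q=1$ contains $L$ in $G$, or $L'$ in $G'$. Conversely, a copy containing $L$ or $L'$ has no cut.

Next, replace $L$ by $L'$. This matches copies having $L$ as a whole segment with copies having $L'$ as a whole segment and not using $yu^*$. The only exceptions are the $O(n^{d-1})$ copies in which another segment meets $L\cup L'$. Therefore
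$$p(G')-p(G)\ge\Gamma-\Lambda-O(n^{d-1}),\tag{9}$$
where $\Gamma$ counts the copies in $G'$ that begin $zv_1\dots v_byu^*$, and $\Lambda$ counts the copies in $G$ that contain $Lz_{b+2}$.

*Case $d=0$.* If $b=2\ell-1$, the only copies without a cut are $L$ and $L'$ themselves. This completes (iii). If $b=2\ell-2$, then $\Gamma=\Lambda=1$. Another nonempty leg at $y$ gives a further copy extending $L'$ that has not been counted. This proves (ii).

*Case $d\ge1$ and $k$ odd.* A copy containing $Lz_{b+2}$ has at most $d-1$ other segments, so $\Lambda=O(n^{d-1})$. Alternating around $C$ from $u^*$ gives $\Gamma\ge(1-o(1))t^d$. So the right side of (9) is positive.

*Case $d\ge1$ and $k$ even.* Let $\varepsilon$ be the number of $d$-vertex paths of $C$ starting at a given hub. Thus $\varepsilon=1$ if $d=1$, and $\varepsilon=2$ otherwise.

Up to $O(n^{d-1})$, a copy counted by $\Lambda$ consists of the segment $Lz_{b+2}$, $d$ hubs, and $d$ single vertices. The long segment has two orientations. Placing it in an end slot gives $2\cdot2\varepsilon\cdot2t^d$ copies. Placing it in an inner slot gives $2(d-1)\cdot4t^d$. Hence
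$$\Lambda=\bigl(8(\varepsilon+d-1)+o(1)\bigr)t^d.$$

For $\Gamma$, count two kinds of continuation from $u^*$.

- Use $d$ consecutive hubs of $C$, starting at $u^*$. Follow each by a segment, with one segment of order two and the others of order one. To leading order this gives $\varepsilon\cdot2d\cdot2t^d$ copies.
- Use $d+1$ consecutive hubs, starting at $u^*$, and follow all but one of them by a single vertex. Since $C\subseteq G'$, to leading order this gives $2(2d+1)t^d$ copies.

Thus $\Gamma\ge(4\varepsilon d+4d+2-o(1))t^d$. For $d=1$ the coefficients for $\Gamma$ and $\Lambda$ are $10>8$. For $d\ge2$ they are $12d+2>8d+8$. So the right side of (9) is positive, proving (i). ∎

**Proof of Theorem 2.** Lemmas 8 and 9(i) give the structural assertions. By Lemma 9(ii), some extremal necklace has all legs of length at least $2\ell-1$. By Lemma 9(iii), the number of copies in such a necklace depends only on its frame $T$ and its vector $x$. We may therefore give one leg of each pair length $2\ell+1$. Let $\Pi_T(x)$ be the number of copies in the resulting necklace.

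We claim that $\Pi_T(x)$ is a polynomial when all $x_i\ge4\ell+2$. A copy meets each leg in a sequence of disjoint subpaths. Record their orders, their order along the leg, and how they are linked through hubs and centres. There are finitely many such patterns.

Suppose a pattern uses $s$ vertices of a leg of length $a$, and has $j$ subpaths there that are not joined to the centre by an edge of the copy. These can be placed in $\binom{a-s+j}{j}$ ways, which is a polynomial for $a\ge2\ell+1$. Multiplying over legs and summing over patterns proves the claim.

Now write $n=\ell m+r$ with $r$ fixed. By (8), for large $m$ the value $f(n,P_{2\ell+1})$ is the maximum of $\Pi_T(m\mathbf1+\eta)$ over a finite set of pairs $(T,\eta)$ independent of $m$. The maximum of finitely many polynomials in $m$ eventually equals one of them. ∎

**Proof of Theorem 3(b) and (c).** Let $\ell\in\{3,4\}$. Every centre has at least two legs, and in an extremal graph these are nonempty by Theorem 2. So Lemma 9(ii) forces all legs to have length at least $2\ell-1$. Subject to this, the count is $\Pi(x)$, where $\Pi$ is the polynomial of the unique frame.

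By Lemma 6, $\Pi$ has degree $\ell+1$ and top homogeneous part $F$. Let $F_1$ be its homogeneous part of degree $\ell$. Rotation of $C$ is a symmetry of the frame. So by Lemma 9(iii), $\Pi(m\mathbf1+\mathbf e_i)$ is independent of $i$ for large $m$, where $\mathbf e_i$ is the $i$th unit vector. Since $F$ is cyclically symmetric, comparing coefficients of $m^{\ell-1}$ shows that $\nabla F_1(\mathbf1)$ is a multiple of $\mathbf1$.

As $\sum\delta_i=0$, equation (6) now gives, for bounded $\delta$,
$$\Pi(x)=\Pi(\bar x\mathbf1)-\bar x^{\ell-1}Q(\delta)+O(n^{\ell-2}).\tag{10}$$
Here $\bar x$ depends only on $n$, and $Q(\delta)\in\ell^{-2}\mathbb Z$. Thus, for large $n$, an extremal vector $x$ minimises $Q$ among integer vectors with the prescribed sum.

For $\ell=3$ we have $Q=\frac92\|\delta\|^2$. The minimisers are the vectors whose entries differ by at most one.

For $\ell=4$ we have $\sum x_i=n-8$ and
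$$Q=4(x_1-x_3)^2+4(x_2-x_4)^2+(x_1-x_2+x_3-x_4)^2.$$

- If $4\mid n$, the minimum is $0$, attained only when all entries are equal.
- If $n$ is odd, the last bracket and one of the first two are odd. So $Q\ge5$, with equality exactly when the entries differ by at most one.
- If $n\equiv2\pmod4$, the first two brackets have the same parity. So $Q\ge8$ unless both vanish. The minimum is $4$, attained exactly at the rotations of $(m+1,m,m+1,m)$.

In every case the minimiser is unique up to rotation. Hence all the necklaces listed in the theorem have the same number of copies, and they are exactly the extremal graphs. ∎

By (10), for $\ell=3,4$ the coefficient of $n^{\ell-1}$ in $f(n,P_{2\ell+1})$ depends on $n$ modulo $\ell$. So in these cases Theorem 1 cannot be extended by a third term with a constant coefficient.
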